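\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\U}{\mathbf{U}} \newcommand{\V}{\mathbf{V}} \newcommand{\W}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}} \newcommand{\bB}{\mathbf{B}} \newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}} \newcommand{\bO}{\mathbf{O}} \newcommand{\bT}{\mathbf{T}}
\newcommand{\bY}{\mathbf{Y}} \newcommand{\bZ}{\mathbf{Z}}
\newcommand{\e}{\mathbf{e}} \newcommand{\g}{\mathbf{g}} \newcommand{\one}{\mathbf{1}}
\newcommand{\sG}{\mathsf{G}} \newcommand{\sI}{\mathsf{I}} \newcommand{\sJ}{\mathsf{J}}
\newcommand{\sM}{\mathsf{M}} \newcommand{\sP}{\mathsf{P}} \newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cH}{\mathcal{H}} \newcommand{\cI}{\mathcal{I}} \newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}} \newcommand{\F}{\mathbb{F}} \newcommand{\Gp}{\mathbb{G}}
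\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\avg}{avg}

\title{The Capacity of Secure Compute-and-Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a network in which $K$ users send messages from a finite Abelian group to an untrusted relay over a Gaussian multiple access channel with equal gains. The relay must recover the sum of the messages, and should learn nothing more even if it colludes with all but $m$ of the users. The case $K=m=2$ is secure bidirectional relaying, for which Vatedka, Kashyap and Thangaraj gave achievable rates and left the converse open. We show that for all $2\le m\le K$ and every signal-to-noise ratio $\rho>13.5$, the capacity is exactly
$\frac12\log\left(\frac1K+\rho\right)-\frac{\log m}{2(m-1)}$.
The converse covers arbitrary randomized codes and assumes only weak secrecy. The same rate is achieved with semantic secrecy, under a maximum power constraint, by a scheme that remains secure when the channel is noiseless. As an application, we find the secrecy capacity of the two-phase relay network for $\rho\ge50$, with no restriction on how the relay processes its observation.
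\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that two users can reach each other only through a relay, which follows the protocol but cannot be trusted with their data. The users hold messages $X_1$ and $X_2$ from a finite Abelian group. They encode these into real vectors $\U_1$ and $\U_2$ of power $\mathcal P$ and transmit at the same time, so that the relay receives
\[
\W=\U_1+\U_2+\bZ,
\]
where $\bZ$ is white Gaussian noise of variance $\sigma^2$. In compute-and-forward \cite{Nazer,Wilson}, the relay decodes $X_1\oplus X_2$ and broadcasts it, and each user then subtracts its own message. With $\rho:=\mathcal P/\sigma^2$, lattice codes accomplish this at any rate below $\frac12\log_2(\frac12+\rho)$.

The group sum says nothing about either of two independent uniform messages. The real sum of the codewords usually does, and the encoders must be randomized to prevent this. Vatedka, Kashyap and Thangaraj \cite{VKT} gave explicit randomizations that achieve the rate $\frac12\log_2(\frac12+\rho)-\frac12\log_2 2e$ with strong secrecy, and $\frac12\log_2\rho-\log_2 2e$ with perfect secrecy. They left open the problem of finding a converse. They also asked whether channel noise could be used to obtain higher rates, and whether strong secrecy is possible for nonuniform messages.

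We determine the capacity of this problem for all $\rho>13.5$ (about $11.3$~dB). Under either strong or weak secrecy, it is
\begin{equation}\label{eq:two}
\tfrac12\log_2\left(\tfrac12+\rho\right)-\tfrac12\quad\text{bits per channel use.}
\end{equation}
More generally, let $K$ users compute their sum at the relay, and let the relay collude with any $K-m$ of them. This is secure aggregation over a wireless channel, without shared keys. We show that the capacity is
\[
\frac12\log_2\left(\frac1K+\rho\right)-\frac{\log_2 m}{2(m-1)}
\]
above the same threshold, whatever $K$ and $m$ may be. Our converse lets the users hide behind the channel noise, while our coding scheme is secure without noise and for every distribution of the messages. In this range, therefore, the noise is of no help for secrecy, and nonuniform messages cost nothing.

The idea behind the converse is as follows. We introduce fictitious receivers that see the codewords through Gaussian channels with gains different from the true ones. Using them, we define a quantity $\Lambda$, whose main part is the uncertainty left in one user's message after a noisy look at that user's codeword. Reliability gives an upper bound on $\Lambda$, and secrecy gives a lower bound on $\Lambda$ in terms of the rate. We cannot evaluate $\Lambda$ for a general code, but it disappears when the two bounds are combined. No algebraic structure is assumed of the code. The argument extends to a relay that does not decode the sum at all.

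Among earlier results, He and Yener achieved $\frac12\log_2(\frac12+\rho)-1$ with weak \cite{HYweak} and strong \cite{HYstrong} secrecy. The closest work is that of Ren, Goseling, Weber and Gastpar \cite{Ren}, who achieved the rate (\ref{eq:two}) with weak secrecy when one user acts as a jammer. Richter et al.\ \cite{Richter} obtained a weakly secure sum rate for several users, equal to the sum of the computation rates minus the sum capacity of the channel. Hayashi, Wadayama and V\'azquez-Castro \cite{HWV} obtained a strongly secure rate of that form for finite constellations. Hayashi \cite{Hayashi} formulated the secure modulo sum capacity of a general multiple access channel, and gave lower bounds for Gaussian examples. Thus the expression (\ref{eq:two}) has appeared before as an achievable rate, and our main contribution is the converse.

The best earlier upper bound that we know of is that of He and Yener \cite{HYtwohop}, which meets (\ref{eq:two}) as $\rho\to\infty$ \cite{Ren}. It also holds for a relay with an unlimited outgoing link, and such a relay supports the rate $\frac12\log_2\frac{(1+\rho)^2}{1+2\rho}$. That bound therefore exceeds (\ref{eq:two}) at every finite $\rho$. Fictitious receivers were developed into a general converse method by Gohari and Nair \cite{GN}. Our use of Talagrand's inequality follows its use in other converses \cite{PW,BWO}.

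\subsection*{Organization of the paper}
Section~\ref{sec:notation} collects notation and the facts about Gaussian channels that we need. The problem and the main result, Theorem~\ref{thm:main}, are stated in Section~\ref{sec:problem}. We give the coding scheme in Section~\ref{sec:scheme} and the converse in Section~\ref{sec:converse}. Section~\ref{sec:network} treats the two-phase network, and Section~\ref{sec:conc} lists what remains open. Four lemmas are proved in the appendices.

\section{Definitions and Notation}\label{sec:notation}

From here on, logarithms are natural. Entropy, differential entropy and mutual information are written $\cH$, $h$ and $\cI$. The variational distance between two distributions is the largest difference between the probabilities that they give to an event. The symbol $\avg$ denotes a uniform average.

Let $\e_1,\dots,\e_K$ be the standard basis of $\R^K$. For $H\subseteq[K]:=\{1,\dots,K\}$, put
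\[
\one_H=\sum_{j\in H}\e_j,\qquad \sI_H=\sum_{j\in H}\e_j\e_j^T,\qquad \sJ_H=\one_H\one_H^T,\qquad \sP_H=\sI_H-\frac{\sJ_H}{|H|}.
\]
We drop the subscript when $H=[K]$. Let $\g_i=\sP\e_i=\e_i-\one/K$, and let $\sQ_i$ be the orthogonal projection onto the line through $\g_i$. We write $\sM'\preceq\sM$ if $\sM-\sM'$ is positive semidefinite, and call $\sI_H\sM\sI_H$ the \emph{$H$-block} of $\sM$. For a tuple $X$, we write $X_H=(X_j)_{j\in H}$.

\subsection{Gaussian Observations}\label{sec:obs}

Let $\U=(\U_1,\dots,\U_K)$ consist of independent zero-mean vectors in $\R^d$ with $\E\|\U_j\|^2\le d$. Given a $K\times K$ matrix $\sM=\mathsf L^T\mathsf L$, the \emph{observation} $\bO(\sM)$ is the collection of vectors
\[
\textstyle\sum_j\mathsf L_{rj}\U_j+\bN_r,
\]
one for each row $r$ of $\mathsf L$. The $\bN_r$ are standard Gaussian vectors, drawn afresh and independently of everything else. Different choices of $\mathsf L$ give equivalent observations, since they have sufficient statistics with the same law given $\U$. For any side information $A$, define
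\[
F(\sM\mid A):=\cI(\U;\bO(\sM)\mid A),\qquad f_j(x):=F(x\e_j\e_j^T).
\]
A matrix to the right of the conditioning bar stands for the corresponding observation. We use four properties.

\begin{itemize}
\item[(F1)] $F(\sM+\sM'\mid A)=F(\sM'\mid A)+F(\sM\mid A,\sM')$. This follows by stacking the two observations.

\item[(F2)] If $A'$ can be generated from $A$, with the correct joint law with $\U$, then $F(\sM\mid A)\le F(\sM\mid A')$. This is because conditioning reduces $h(\bO(\sM))$. In particular, $F(\cdot\mid A)$ is subadditive. Note that $\bO(\sM')$ can be generated from $(\bO(\sM''),\U_{H^c})$ whenever the $H$-block of $\sM''-\sM'$ is positive semidefinite, since the known codewords can be subtracted and added at will.

\item[(F3)] If $0\preceq\sM'\preceq\sM$, then
\[
F(\sM)-F(\sM')\le\frac d2\log\frac{\det(\sI+\sM)}{\det(\sI+\sM')}.
\]
To see this, write the left side as $F(\sM-\sM'\mid\sM')$. Subtract from $\bO(\sM-\sM')$ the linear function of $\bO(\sM')$ that would be its conditional mean if $\U$ were standard Gaussian. The covariance of the residual, averaged over the $d$ coordinates, is at most its value for standard Gaussian $\U$. The Gaussian maximum entropy bound gives the claim.

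\item[(F4)] $F(\sM\mid A)$ is concave in $\sM$. Indeed, for an arbitrary input $\mathbf X$ of finite second moment, $\cI(\mathbf X;\mathsf S^{1/2}\mathbf X+\bN)$ is concave over positive semidefinite $\mathsf S$; see \cite{RPD}. The diagonal case is in \cite{PP}, and implies the general one because two such matrices are simultaneously diagonalizable by congruence.
\end{itemize}

Three further results are used in the appendices. All vectors in them have finite second moments, and $\bN$ is an independent standard Gaussian vector.
\begin{itemize}
\item \emph{The I-MMSE formula} \cite{GSV}: $\cI(\mathbf X;\sqrt s\,\mathbf X+\bN)=\frac12\int_0^s\E\|\mathbf X-\E[\mathbf X\mid\sqrt r\,\mathbf X+\bN]\|^2\,dr$.
\item \emph{The entropy power inequality}, in Lieb's form \cite{DCT}: $h(\sum_l\sqrt{\lambda_l}\,\mathbf X_l)\ge\sum_l\lambda_lh(\mathbf X_l)$ for independent $\mathbf X_l$ with densities and weights $\lambda_l\ge0$ that sum to $1$.
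\item \emph{Talagrand's inequality} \cite{Talagrand}: if the law of $\mathbf X$ has relative entropy $D$ with respect to the standard Gaussian law, then $\mathbf X$ can be coupled with a standard Gaussian vector $\mathbf X'$ so that $\E\|\mathbf X-\mathbf X'\|^2\le2D$.
\end{itemize}

\section{Description of the Problem}\label{sec:problem}

Fix integers $2\le m\le K$. We scale the signals so that the power constraint and the noise variance are both $1$. The relay then receives
\begin{equation}\label{eq:channel}
\W=\sqrt\rho\,(\U_1+\dots+\U_K)+\bZ,
\end{equation}
where $\bZ$ is a standard Gaussian vector independent of the messages and codewords.

\begin{definition}
A code of length $d$ has three parts.
\begin{enumerate}
\item \textbf{Messages:} User $i$ holds $X_i\in\Gp$, where $\Gp$ is a finite Abelian group chosen by the designer. The \emph{rate} is $\frac1d\log|\Gp|$.
\item \textbf{Encoders:} User $i$ maps $X_i$ to $\U_i\in\R^d$, using private randomness that is independent across users. We write $\Xi_i=(X_i,\U_i)$ and $\Xi=(\Xi_1,\dots,\Xi_K)$.
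\item \textbf{Decoder:} The relay maps $\W$ to an estimate $\hat S$ of $S:=X_1\oplus\dots\oplus X_K$.
\end{enumerate}
\end{definition}

A set $H$ of at least $m$ users is honest, and the others may hand $\Xi_{H^c}$ to the relay. The set $H$ is not known in advance. We consider two sets of requirements.

\begin{definition}
A rate $R$ is \emph{achievable with weak secrecy} if, for every $\delta>0$ and all large $d$, some code of rate at least $R-\delta$ satisfies the following for independent uniform messages:
\begin{itemize}
\item[(W1)] $\E\|\U_i\|^2\le d$ for all $i$;
\item[(W2)] $\Pr[\hat S\ne S]\le\delta$;
\item[(W3)] $\cI(X_{H\setminus\{i\}};\W\mid\Xi_{H^c})\le d\delta$ whenever $|H|=m$ and $i\in H$.
\end{itemize}
It is \emph{achievable with semantic secrecy} if instead the code satisfies the following for every joint distribution of the messages:
\begin{itemize}
\item[(S1)] $\|\U_i\|^2\le d$ with probability $1$, for all $i$;
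\item[(S2)] $\Pr[\hat S\ne S]\le\delta$;
\item[(S3)] $\cI\big(X_H;\sum_{j\in H}\U_j\,\big|\,X_{H^c},S\big)\le\delta$ whenever $|H|\ge m$.
\end{itemize}
In each case, the \emph{capacity} is the supremum of the achievable rates.
\end{definition}

For independent uniform messages, $X_{H\setminus\{i\}}$ is independent of $(X_{H^c},S)$. Hence (S3) implies $\cI(X_{H\setminus\{i\}};\sum_{j\in H}\U_j)\le\delta$, which implies (W3). For $K=2$, the intermediate condition is the strong secrecy condition of \cite{VKT}. Define
\[
C:=\frac12\log\left(\frac1K+\rho\right)-\frac{\log m}{2(m-1)}.
\]
The next two sections prove the following.

\begin{theorem}\label{thm:main}
Let $2\le m\le K$ and $\rho>27/2$. The capacities with weak secrecy and with semantic secrecy are both equal to $C$.
\end{theorem}

\section{Semantic Secrecy}\label{sec:scheme}

The scheme applies one random linear map to discretized Gaussian codewords, as in the treatment of compute-and-forward in \cite{Pastore}. We analyze it by comparison with independent and identically distributed (iid) sources, following \cite{YAG}. The messages are freed from any assumption on their distribution by Ahlswede's elimination technique \cite{Ahlswede}.

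\subsection{The Input Distribution}

Let $\theta>0$, and let $A_1,\dots,A_K$ be iid integers in $[-a,a]$ with $\theta^2\E A_1^2<1$. Put $T_k=A_1+\dots+A_k$ and $W=\sqrt\rho\,\theta T_K+Z$, where $Z$ is standard Gaussian. Define
\[
R_1=\cH(T_K\mid W),\qquad R_2=\frac{\cH(A_1,\dots,A_m\mid T_m)}{m-1}=\frac{m\cH(A_1)-\cH(T_m)}{m-1}.
\]
We will achieve every rate below $R_2-R_1$. Let us first check that this suffices.

Add an independent uniform variable on $[-\frac12,\frac12]$ to $T_m$ and to $T_K$, and apply the Gaussian maximum entropy bound. For $T_K$, first subtract the best linear estimate based on $W$. This gives
\[
\cH(T_m)\le\frac12\log2\pi e\left(\frac m{\theta^2}+\frac1{12}\right),\qquad
R_1\le\frac12\log2\pi e\left(\frac{K}{(1+K\rho)\theta^2}+\frac1{12}\right).
\]
Now round a centered Gaussian variable of standard deviation $1/\theta-1$ to the nearest integer. The result has second moment less than $1/\theta^2$ and entropy at least $\frac12\log2\pi e(1/\theta-1)^2$. Obtain $A_1$ by replacing the values outside $[-a,a]$ with $0$. For large $a$, this changes the entropy arbitrarily little. Thus we can have $R_2-R_1\ge C-o(1)$ as $\theta\to0$.

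\subsection{Coding Scheme}

Fix a prime $q>2Ka$, so that all the sums $T_k$ can be regarded as elements of $\F_q$. Fix a small $\eta>0$, and put
\[
k_1=\left\lceil\frac{d(R_1+2\eta)}{\log q}\right\rceil,\qquad k=\left\lfloor\frac{d(R_2-2\eta)}{\log q}\right\rfloor.
\]

\noindent\underline{Code}: Let $\Gp=\F_q^{k-k_1}$. The code is specified by a $k\times d$ matrix $\sG$ over $\F_q$, whose first $k_1$ rows form $\sG_1$, and by a public list of $d^7$ \emph{offsets} in $\F_q^k$ for each user.

\noindent\underline{Encoding}: User $i$ picks an offset $o_i$ uniformly from its list and forms the \emph{label} $\ell_i=o_i+(0,X_i)$. It draws $\bA_i$ from the law of $d$ iid copies of $A_1$, conditioned on $\sG\bA_i=\ell_i$, and sends $\theta\bA_i$. It sends zero if the conditioning event has probability zero or if $\|\theta\bA_i\|^2>d$.

The users then take turns announcing the positions of their offsets in the lists. Each bit is sent as $\pm1$ and repeated $\lceil\sqrt d\rceil$ times. This takes $o(d)$ further channel uses, has vanishing error probability, and preserves (S1).

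\noindent\underline{Decoding}: Let $\bT=\sum_i\bA_i$. The offsets determine $\sG_1\bT$. The relay looks for a unique $\mathbf t$ such that $\sG_1\mathbf t=\sG_1\bT$ and $p(\mathbf t\mid\W)\ge e^{-d(R_1+\eta)}$, where $p$ is the $d$-fold product of the law of $T_K$ given $W$. It outputs the last $k-k_1$ coordinates of $\sG\mathbf t-\sum_io_i$.

\subsection{Secrecy and Reliability}

Choose $\sG$ uniformly at random. Consider first the \emph{source model}, in which all the entries of $\bA_1,\dots,\bA_K$ are iid, user $i$ always sends $\theta\bA_i$, and the labels are defined as $\ell_i=\sG\bA_i$. The following version of the leftover hash lemma \cite{BBCM}, in which all users apply the same hash function, is proved in Appendix~A.

\begin{lemma}\label{lem:hash}
In the source model, the law of $(\ell_1,\dots,\ell_{m-1},\bA_1+\dots+\bA_m)$ is, on average over $\sG$, within variational distance $e^{-\Omega(d)}$ of the product of the uniform law on the labels and the law of the sum.
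\end{lemma}

In particular, the labels $\ell_1,\dots,\ell_K$, which are independent given $\sG$, are nearly uniform. Also, for $|H|=m$, the pair $(\ell_H,\sum_{j\in H}\bA_j)$ is close to a pair in which $\ell_H$ is uniform subject to $\sum_{j\in H}\ell_j=\sG\sum_{j\in H}\bA_j$. For the latter pair, the law of $\theta\sum_{j\in H}\bA_j$ given $\ell_H$ depends only on $s=\sum_{j\in H}\ell_j$. Call this law $\pi_s$.

Given $\sG_1\bT$, decoding fails in the source model with probability $e^{-\Omega(d)}$. Indeed, $\E[1/p(T_K\mid W)]\le q$, so the Chernoff bound shows that $\bT$ passes the threshold test except with probability $e^{-\Omega(d)}$. At most $e^{d(R_1+\eta)}$ other vectors pass it, and each satisfies the linear constraint with probability $q^{-k_1}$. The event $\|\theta\bA_i\|^2>d$ also has probability $e^{-\Omega(d)}$.

Now run the actual encoders on fixed labels $\ell=(\ell_1,\dots,\ell_K)$, without the announcements. Let $b(\ell)$ be the largest of the following: the probability of decoding $\bT$ incorrectly given $\sG_1\bT$; and, for each $H$ of size $m$, the variational distance between the law of $\sum_{j\in H}\U_j$ and $\pi_s$, where $s=\sum_{j\in H}\ell_j$. With uniform labels, this experiment is within $e^{-\Omega(d)}$ of the source model, on average over $\sG$. We may therefore fix $\sG$ so that $\avg_\ell b(\ell)\le e^{-\Omega(d)}$.

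Draw all the list entries independently and uniformly. For a fixed message tuple, let $\bar b$ be the average of $b$ over the users' choices of offsets. Its expectation is $\avg_\ell b(\ell)$, and changing one of the $Kd^7$ entries changes it by at most $d^{-7}$. By the bounded differences inequality \cite{McDiarmid}, $\bar b$ exceeds its expectation by more than $d^{-2}$ with probability at most $e^{-2d^3/K}$. There are only $e^{O(d)}$ message tuples. So we can fix lists for which $\bar b\le2d^{-2}$ for all of them. This proves (S2).

For (S3), take $|H|=m$. Two message tuples with the same sum over $H$ give laws of $\sum_{j\in H}\U_j$, announcements included, that are within $4d^{-2}$ of each other. For larger $H$, any $x_H$ with sum $s$ can be changed into $(s,0,\dots,0)$ in at most $K$ steps, each of which alters two messages and keeps their sum. Apply the previous bound at each step to $m$ users of $H$ that include these two. Adding the other, independent codewords does not increase the distance.

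Hence $\sum_{j\in H}\U_j$ can be coupled so as to agree, except with probability $\epsilon\le4Kd^{-2}$, with a vector that depends on the messages only through $(X_{H^c},S)$. Conditioning on the indicator of disagreement, as in the proof of Fano's inequality, bounds the mutual information in (S3) by $h_2(\epsilon)+\epsilon K\log|\Gp|$, where $h_2$ is the binary entropy. This tends to zero. Since $\eta$ is arbitrary, the rate $C$ is achievable with semantic secrecy.

\section{The Converse}\label{sec:converse}

Fix encoders that satisfy (W1), and let the messages be independent and uniform. Subtracting the means of the codewords changes $\W$ only by a constant. So we may assume that $\U$ is as in Section~\ref{sec:obs}, and then $\W$ is an observation $\bO(\rho\sJ)$.

Let $\Gamma$ be any random variable produced by the relay, so that $\Xi\to\W\to\Gamma$ is a Markov chain. Define
\[
\varepsilon=\max_i\cH(X_i\mid\Gamma,\Xi_{[K]\setminus\{i\}}),\qquad
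L=\max_{|H|=m,\ i\in H}\cI(X_{H\setminus\{i\}};\W\mid\Xi_{H^c}),\qquad
\kappa=\cI(\W;\Gamma\mid\Xi).
\]
The first two quantities measure unreliability and leakage. The third measures how much of the channel noise is retained in $\Gamma$. We will prove the following bound.

\begin{theorem}\label{thm:converse}
Let $\rho>27/2$ and $\mu=27/(2\rho-27)$. Then
\[
\log|\Gp|\le dC+\varepsilon+\frac L{m-1}+2\mu\kappa.
\]
\end{theorem}

\subsection{The Fictitious Receivers}

For $i\in H\subseteq[K]$ and $t>0$, let $\mathbf w=((1+t)\one_H-t\e_i)/\sqrt t$ and
\begin{equation}\label{eq:M}
\sM_{H,i}(t):=t\,\sI_{H\setminus\{i\}}+\mathbf w\mathbf w^T
=t\,\sI_H+\frac{(1+t)^2}{t}\sJ_H-(1+t)(\one_H\e_i^T+\e_i\one_H^T).
\end{equation}
These matrices satisfy $(\sI+\sM_{H,i}(t))\e_i=(1+1/t)\one_H$. For Gaussian codewords, this says that once the observation is known, the sum over $H$ is independent of the codewords other than $\U_i$. This is the reason for the choice.

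The $(i,i)$ entry of $\sM_{H,i}(t)$ is $1/t$. The first expression in (\ref{eq:M}) gives
\begin{equation}\label{eq:det}
\det(\sI+\sM_{H,i}(t))=|H|\,(1+t)^{|H|}/t.
\end{equation}
For reliability we use $\sM_i:=\sM_{[K],i}(\frac18)$, which can be written as
\begin{equation}\label{eq:Mi}
\sM_i=\overline{\sM}-\tfrac98(\one\g_i^T+\g_i\one^T),\qquad
\overline{\sM}:=\avg_i\sM_i=\tfrac18\sP+\alpha\sJ,\qquad
\alpha:=\tfrac{81}8-\tfrac{17}{8K}.
\end{equation}
For secrecy we use $\sM_{H,i}(\frac12)$ with $|H|=m$. Put $\gamma=\frac{27}2-\alpha$, so that $\gamma>\frac{27}8$, and define
\[
\psi_i=\cH\big(X_i\mid\bO(8\e_i\e_i^T)\big),\qquad
\Delta=F(\gamma\sJ\mid\Gamma,\overline{\sM}),\qquad
\Theta=\avg_iF(\tfrac38\sQ_i\mid\W,\tfrac18\sP).
\]
The quantity that we bound from both sides is
\[
\Lambda:=\avg_i\psi_i+\Delta+\Theta.
\]

We need three lemmas, proved in Appendices~B, C and D. The first says that when $\kappa$ is small, $\W$ is almost as informative as $\Gamma$ together with a fresh, weaker observation of the sum.

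\begin{lemma}\label{lem:couple}
Let $B$ be generated from $\Xi$ using independent randomness. Then, for every $\sM\succeq0$,
\begin{align}
\cI(\U;\Gamma,\bO(\tfrac{27}2\sJ),B)&\le\cI(\U;\W,B)+\mu\kappa,\label{eq:c1}\\
F(\sM\mid\W,B)&\le F(\sM\mid\Gamma,\tfrac{27}2\sJ,B)+\mu\kappa.\label{eq:c2}
\end{align}
\end{lemma}

The second compares sets of $m$ users with single users.

\begin{lemma}\label{lem:han}
For any side information $A$ and any $s>0$,
\[
\avg_{|H|=m}F\big(s\sP_H\mid A,s(\sP-\sP_H)\big)\le(m-1)\avg_iF(s\sQ_i\mid A).
\]
\end{lemma}

The third is the source of the term $\log m$ in the capacity.

\begin{lemma}\label{lem:epi}
For $|H|=m$,
\[
\avg_{i\in H}F(\sM_{H,i}(\tfrac12))\ge\avg_{j\in H}\big[(m-1)f_j(8)+f_j(2)\big]+\frac d2\log\frac m{6^{m-1}}.
\]
\end{lemma}

\subsection{The Bound from Reliability}

\begin{proposition}\label{prop:rel}
$\displaystyle\Lambda\le\frac d2\log\left(\frac1K+\rho\right)-\frac d2\log\frac{27}4+\varepsilon+\mu\kappa.$
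\end{proposition}

\begin{IEEEproof}
The $(i,i)$ entry of $\sM_i$ is $8$ and the users are independent, so $\psi_i=\cH(X_i\mid\bO(\sM_i),\Xi_{[K]\setminus\{i\}})$. Since $\Gamma$ depends on $\Xi$ only through $\U$,
\begin{align*}
\psi_i-\varepsilon&\le\cI\big(X_i;\Gamma\mid\bO(\sM_i),\Xi_{[K]\setminus\{i\}}\big)\le\cI\big(\U;\Gamma\mid\bO(\sM_i)\big)\\
&=\cI(\U;\Gamma)+F(\sM_i\mid\Gamma)-F(\sM_i).
\end{align*}
Average over $i$. By (F4) and (F1),
\[
\avg_iF(\sM_i\mid\Gamma)+\Delta\le F(\overline{\sM}\mid\Gamma)+\Delta=F(\tfrac{27}2\sJ+\tfrac18\sP\mid\Gamma).
\]
Applying (\ref{eq:c1}) with $B=\bO(\frac18\sP)$, we obtain
\[
\avg_i\psi_i+\Delta\le F(\rho\sJ+\tfrac18\sP)-\avg_iF(\sM_i)+\varepsilon+\mu\kappa.
\]
Let $\sM_i'=\rho\sJ+\frac18\sP+\frac38\sQ_i$. Adding $\Theta$ and using (F1) gives
\begin{equation}\label{eq:rel}
\Lambda\le\avg_i\big[F(\sM_i')-F(\sM_i)\big]+\varepsilon+\mu\kappa.
\end{equation}
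We have $\rho-\alpha\ge\frac{27}8$ and $\sQ_i\succeq\g_i\g_i^T$. So (\ref{eq:Mi}) shows that
\[
\sM_i'-\sM_i\succeq\tfrac{27}8\sJ+\tfrac98(\one\g_i^T+\g_i\one^T)+\tfrac38\g_i\g_i^T=\tfrac38(3\cdot\one+\g_i)(3\cdot\one+\g_i)^T\succeq0.
\]
We may therefore apply (F3) in (\ref{eq:rel}). By (\ref{eq:det}), the ratio of determinants is
\[
\frac{(1+K\rho)\cdot\frac32\cdot(\frac98)^{K-2}}{8K(\frac98)^K}=\frac4{27}\left(\frac1K+\rho\right),
\]
which proves the proposition.
\end{IEEEproof}

\subsection{The Bound from Secrecy}

\begin{proposition}\label{prop:sec}
$\displaystyle\log|\Gp|\le\Lambda+\frac d2\log\frac{27}4-\frac{d\log m}{2(m-1)}+\frac L{m-1}+\mu\kappa.$
\end{proposition}

\begin{IEEEproof}
Fix $H$ of size $m$ and $i\in H$. Write $n=\log|\Gp|$, $X'=X_{H\setminus\{i\}}$, $A=(\W,\Xi_{H^c})$ and $\sM=\sM_{H,i}(\frac12)$. Then
\begin{equation}\label{eq:split}
(m-1)n-L\le\cH(X'\mid A)\le\cH(X'\mid\bO(\sM))+F(\sM\mid A).
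\end{equation}
We bound the averages of the two terms on the right.

\emph{The first term} equals $(m-1)n-F(\sM)+F(\sM\mid X')$. The codewords are independent given $X'$. So the chain rule gives
\[
F(\sM\mid X')\le\sum_{j\in H}\cI\big(\U_j;\bO(\sM)\mid X',\U_{H\setminus\{j\}}\big).
\]
The diagonal entry of $\sM$ is $2$ at $i$, and $5\le8$ at the other indices in $H$. Hence
\[
F(\sM\mid X')\le f_i(2)+\sum_{j\in H\setminus\{i\}}F(8\e_j\e_j^T\mid X_j)=f_i(2)+\sum_{j\in H\setminus\{i\}}\big[f_j(8)-n+\psi_j\big].
\]
Averaging over $i\in H$ and using Lemma~\ref{lem:epi}, we get
\begin{equation}\label{eq:first}
\avg_{i\in H}\cH(X'\mid\bO(\sM))\le(m-1)\left[\avg_{j\in H}\psi_j+\frac d2\log6\right]-\frac d2\log m.
\end{equation}

\emph{The second term.} By (\ref{eq:M}), the average of $\sM$ over $i\in H$ is $\frac12\sP_H+\beta\sJ_H$, where $\beta=\frac92-\frac5{2m}$. By (F4) and (F1),
\begin{equation}\label{eq:three}
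\avg_{i\in H}F(\sM\mid A)\le F(\tfrac18\sP_H\mid A)+F(\beta\sJ_H\mid A,\tfrac18\sP_H)+F(\tfrac38\sP_H\mid A,\tfrac18\sP_H+\beta\sJ_H).
\end{equation}
Call these three quantities $F_1$, $F_2$ and $F_3$. By (F2) and (F3),
\begin{equation}\label{eq:F1}
F_1\le(m-1)\tfrac d2\log\tfrac98.
\end{equation}
To treat the other two, note that the $H$-block of $\sP$ is $\sP_H+(\frac1m-\frac1K)\sJ_H\preceq\sP_H+\sJ_H$.

We have $\beta\le(m-1)\gamma$, since $\beta=\frac{13}4$ for $m=2$, $\beta<\frac92$ always, and $\gamma>\frac{27}8$. Let $B=(\Xi_{H^c},\bO(\frac18\sP_H))$. Given $B$, the observations $\bO(\gamma\sJ_H)$ and $\bO(\gamma\sJ)$ are equivalent. Subadditivity and (\ref{eq:c2}) give
\[
\frac{F_2}{m-1}\le F(\gamma\sJ\mid\W,B)\le F(\gamma\sJ\mid\Gamma,\tfrac{27}2\sJ,B)+\mu\kappa.
\]
The $H$-block of $\overline{\sM}$ is at most $\frac18\sP_H+(\alpha+\frac18)\sJ_H$, and $\alpha+\frac18\le\frac{27}2$. So $\bO(\overline{\sM})$ can be generated from $\bO(\frac{27}2\sJ)$ and $B$. By (F2),
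\begin{equation}\label{eq:F2}
F_2\le(m-1)(\Delta+\mu\kappa).
\end{equation}

Similarly, the $H$-block of $\frac18\sP+\frac38(\sP-\sP_H)$ is at most $\frac18\sP_H+\frac12\sJ_H$, and $\frac12\le\beta$. By (F2),
\[
F_3\le F\big(\tfrac38\sP_H\mid\W,\tfrac18\sP,\tfrac38(\sP-\sP_H)\big).
\]
Lemma~\ref{lem:han}, with side information $(\W,\bO(\frac18\sP))$, now yields
\begin{equation}\label{eq:F3}
\avg_{|H|=m}F_3\le(m-1)\Theta.
\end{equation}

Finally, average (\ref{eq:split}) over $i$ and $H$, substitute (\ref{eq:first})--(\ref{eq:F3}), and divide by $m-1$. The proposition follows because $6\cdot\frac98=\frac{27}4$.
\end{IEEEproof}

\subsection{Proofs of Theorems~\ref{thm:converse} and~\ref{thm:main}}

Theorem~\ref{thm:converse} is obtained by adding Propositions~\ref{prop:rel} and~\ref{prop:sec}.

Now take a code that satisfies (W1)--(W3), and let $\Gamma=\hat S$. Then $\varepsilon\le\cH(S\mid\hat S)$ and $\kappa\le\cH(\hat S\mid S)$. By Fano's inequality, both are at most $\log2+\delta\log|\Gp|$. Also $L\le d\delta$. Theorem~\ref{thm:converse} gives
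\[
\big(1-(1+2\mu)\delta\big)\log|\Gp|\le d(C+\delta)+(1+2\mu)\log2.
\]
Letting $d\to\infty$ and then $\delta\to0$ shows that no rate above $C$ is achievable with weak secrecy. Together with Section~\ref{sec:scheme}, this proves Theorem~\ref{thm:main}.\hfill$\blacksquare$

\section{The Two-Phase Relay Network}\label{sec:network}

So far, the relay has been required to decode the sum. If the only aim is to deliver the sum to the users, the relay could instead amplify or compress its observation. We now show that this does not help.

The protocol has two phases, whose lengths are chosen by the designer. In the first, the users make $d$ uses of the channel (\ref{eq:channel}). In the second, the relay broadcasts an arbitrary, possibly random, function of $\W$ in $d'$ channel uses. It has the same power per channel use as the users, and each user hears it in Gaussian noise at signal-to-noise ratio $\rho$. Every user must recover $S$ with vanishing error probability. For $K=2$, this means that the users exchange their messages. Secrecy is defined as before, and the rate is $\log|\Gp|/(d+d')$. Let $C_b=\frac12\log(1+\rho)$.

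\begin{theorem}\label{thm:network}
For $2\le m\le K$ and $\rho\ge50$, the capacity of the two-phase network is $CC_b/(C+C_b)$, with either weak or semantic secrecy.
\end{theorem}

\begin{IEEEproof}
For achievability, use the scheme of Section~\ref{sec:scheme}, and broadcast $\hat S$ with a channel code of rate close to $C_b$.

For the converse, let $\Gamma$ be the signal received by user $1$, and let $n=\log|\Gp|$. The signals received by all users have the same law given $\W$. So $S$ can be decoded from $(\Gamma,\Xi_j)$ for every $j$, and $\varepsilon\le\log2+\delta n$ when the error probability is at most $\delta$. Moreover,
\[
d'C_b\ge\cI(\W;\Gamma)=\cI(\Xi;\Gamma)+\kappa\ge n-\varepsilon+\kappa.
\]
Theorem~\ref{thm:converse} gives $dC\ge n-\varepsilon-L-2\mu\kappa$. Therefore
\[
d+d'\ge(n-\varepsilon-L)\left(\frac1C+\frac1{C_b}\right)+\kappa\left(\frac1{C_b}-\frac{2\mu}C\right).
\]
For $\rho\ge50$, we have $2\mu\le54/73<0.8$ and $C/C_b\ge\log(\rho/2)/\log(1+\rho)>0.8$. The last term is thus nonnegative. Dropping it, and letting $d+d'\to\infty$ and then $\delta\to0$, completes the proof.
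\end{IEEEproof}

\section{Conclusion}\label{sec:conc}

We found the capacity of secure compute-and-forward with equal gains, for any number of users and any collusion threshold, when $\rho>13.5$. It lies below the usual lattice computation rate by $\frac{\log_2m}{2(m-1)}$ bits, which is half a bit in the bidirectional relay. It does not depend on whether weak or semantic secrecy is demanded, or on whether the power constraint is an average or a maximum.

The capacity for $\rho\le13.5$ remains open. We have not optimized the threshold, but some threshold is necessary. For $K=2$ and $\rho<4.4$, the rate $C$ is exceeded by staying silent for part of the block and using a higher power in the rest. Our converse also bounds the rates achievable with perfect secrecy, but we do not claim that the bound is attained in that case. Unequal gains, and protocols in which the users adapt their codewords to what the relay has sent, are not covered by our results.

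\section*{Appendix A: Proof of Lemma~\ref{lem:hash}}

Let $\cE_0=\{x\in\F_q^m:\sum_jx_j=0\}$. For a subspace $\cE\subseteq\cE_0$, let $c(\cE)$ be its codimension in $\cE_0$, and let
\[
g(\cE)=\cH\big((A_1,\dots,A_m)\bmod\cE\,\big|\,T_m\big)-R_2\,c(\cE).
\]
We first show that $g\ge0$, by the familiar uniqueness argument for semistability under an irreducible group action.

The class of a vector modulo $\cE\cap\cE'$ is equivalent to its pair of classes modulo $\cE$ and $\cE'$. Its class modulo $\cE+\cE'$ is a function of either one. So submodularity of entropy gives $g(\cE\cap\cE')+g(\cE+\cE')\le g(\cE)+g(\cE')$. The minimizers of $g$ are therefore closed under intersection. The smallest minimizer is unique, and hence invariant under permutations of the coordinates.

Since $q>m$, a nonzero $x\in\cE_0$ has two unequal coordinates, say $i$ and $j$. Subtracting from $x$ the vector with these coordinates swapped gives a nonzero multiple of $\e_i-\e_j$. So the only invariant subspaces are $\{0\}$ and $\cE_0$. As $g$ vanishes on both, $g\ge0$.

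Let $\bA$ be the $m\times d$ matrix with rows $\bA_1,\dots,\bA_m$. Call a realization $\mathbf a$, whose rows sum to $\mathbf t$, \emph{typical} if for every $\cE\subsetneq\cE_0$,
\[
\Pr\Big[\text{all columns of }\bA-\mathbf a\text{ lie in }\cE\ \Big|\ \textstyle\sum_j\bA_j=\mathbf t\Big]\le e^{-d(R_2-\eta)c(\cE)}.
\]
For a random realization, the negative logarithm of the left side is a sum of $d$ bounded iid terms, with mean $g(\cE)+R_2c(\cE)\ge R_2c(\cE)$. The number of subspaces does not depend on $d$. So $\bA$ is typical except with probability $e^{-\Omega(d)}$.

Fix $\mathbf t$. Restrict the conditional law of $\bA$ to typical matrices, and let $v\le1$ be the remaining mass. Let $\nu$ be the image of this measure under $\bA\mapsto(\ell_1,\dots,\ell_{m-1})$, and let $N=q^{k(m-1)}$. If the columns of $\mathbf a-\mathbf a'$ span $\cE$, then $\mathbf a$ and $\mathbf a'$ have the same labels with probability $q^{-k\dim\cE}=q^{kc(\cE)}/N$. Grouping the pairs according to $\cE$,
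\[
\E\Big[N\sum_\ell\nu(\ell)^2\Big]\le v^2+\sum_{\cE\subsetneq\cE_0}\big(q^ke^{-d(R_2-\eta)}\big)^{c(\cE)}\le v^2+e^{-\Omega(d)}.
\]
By the Cauchy--Schwarz inequality, $(\sum_\ell|\nu(\ell)-v/N|)^2\le N\sum_\ell\nu(\ell)^2-v^2$. Averaging over $\sG$ and $\mathbf t$, and restoring the atypical mass, proves the lemma.\hfill$\blacksquare$

\section*{Appendix B: Proof of Lemma~\ref{lem:couple}}

Since $\bZ$ is independent of $\Xi$, we have $\kappa=\cI(\bZ;\Xi,\Gamma)$. Apply Talagrand's inequality to the law of $\bZ$ given each value of $(\Xi,\Gamma)$. The couplings can be chosen measurably \cite[Corollary~5.22]{Villani}. This gives a standard Gaussian vector $\bZ'$, independent of $(\Xi,\Gamma)$, with $\E\|\bZ-\bZ'\|^2\le2\kappa$.

Let $\lambda=27/(2\rho)$, so that $\mu=\lambda/(1-\lambda)$. With a fresh standard Gaussian vector $\bN$, put
\[
\W'=\sqrt{27/2}\,\sum_j\U_j+\sqrt\lambda\,\bZ'+\sqrt{1-\lambda}\,\bN.
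\]
Jointly with $(\Xi,\Gamma,B)$, the vector $\W'$ is distributed as $\bO(\frac{27}2\sJ)$. Also, $\W'-\sqrt\lambda\,\W=\sqrt\lambda(\bZ'-\bZ)+\sqrt{1-\lambda}\,\bN$. Hence
\[
\cI(\U;\W'\mid\W,\Gamma,B)\le h(\W'-\sqrt\lambda\,\W)-h(\sqrt{1-\lambda}\,\bN)\le\frac d2\log\left(1+\frac{2\mu\kappa}d\right)\le\mu\kappa.
\]
Given $\W$, the variable $\Gamma$ is independent of $(\U,B)$. So
\[
\cI(\U;\Gamma,\W',B)\le\cI(\U;\W,\Gamma,B)+\mu\kappa=\cI(\U;\W,B)+\mu\kappa,
\]
which is (\ref{eq:c1}). For the same reason, $F(\sM\mid\W,B)=F(\sM\mid\W,\Gamma,B)$. By the chain rule, this is at most $\mu\kappa+F(\sM\mid\W,\W',\Gamma,B)$. Removing $\W$ by (F2) gives (\ref{eq:c2}).\hfill$\blacksquare$

\section*{Appendix C: Proof of Lemma~\ref{lem:han}}

Let $\mathbf D_r=\U-\E[\U\mid A,\bO(r\sP)]$, and let $\mathsf R\preceq\sP$ be an orthogonal projection. The observation $\bO(r\mathsf R)$ can be generated from $\bO(r\sP)$, so its estimation error is no smaller. The I-MMSE formula gives
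\[
F(s\mathsf R\mid A)\ge\frac12\int_0^s\E\big[\mathbf D_r^T(\mathsf R\otimes\sI_d)\mathbf D_r\big]\,dr,
\]
with equality for $\mathsf R=\sP$. Here $\sI_d$ is the $d\times d$ identity matrix. The right side is linear in $\mathsf R$. By symmetry and a comparison of traces, $\avg_i\sQ_i=\frac1{K-1}\sP$ and $\avg_H(\sP-\sP_H)=\frac{K-m}{K-1}\sP$. Thus
\[
\avg_iF(s\sQ_i\mid A)\ge\frac{F(s\sP\mid A)}{K-1},\qquad
\avg_HF(s(\sP-\sP_H)\mid A)\ge\frac{K-m}{K-1}F(s\sP\mid A).
\]
By (F1) and the second inequality, the left side in the lemma is at most $\frac{m-1}{K-1}F(s\sP\mid A)$. The first inequality completes the proof.\hfill$\blacksquare$

\section*{Appendix D: Proof of Lemma~\ref{lem:epi}}

Number the users in $H$ as $1,\dots,m$ in any order, and take $i=1$. With independent standard Gaussian vectors $\bN_j$, define
\[
\bY_j=\frac{\U_j}{\sqrt2}+\bN_j,\qquad
\V_j=\frac{\sqrt2\,\U_j-\bN_j}{\sqrt3}=\sqrt{\tfrac32}\,\U_j-\frac{\bY_j}{\sqrt3},\qquad
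\bB_k=\V_1+\dots+\V_k.
\]
The $\V_j$ are independent and zero-mean, with $\E\|\V_j\|^2\le d$. Write $\bY=(\bY_2,\dots,\bY_m)$. By (\ref{eq:M}), the observation $\bO(\sM_{H,1}(\frac12))$ may be taken to be $\bY$ together with
\[
\sqrt2\,\U_1+\frac3{\sqrt2}\sum_{j\ge2}\U_j-\bN_1=\sqrt3\,\bB_m+\sum_{j\ge2}\bY_j.
\]
Also, $f_1(2)=h(\sqrt3\,\bB_1\mid\bY)-h(\bN_1)$. Since the $\V_j$ remain independent given $\bY$,
\begin{equation}\label{eq:tele}
F(\sM_{H,1}(\tfrac12))-f_1(2)-\sum_{j\ge2}f_j(\tfrac12)=h(\bB_m\mid\bY)-h(\bB_1\mid\bY)=\sum_{k=1}^{m-1}\cI(\V_{k+1};\bB_{k+1}\mid\bY).
\end{equation}

Fix $k$. Take a fresh standard Gaussian vector $\bN$, and let $\bC=(2\V_{k+1}+\bB_k)/\sqrt k+\bN$. By the chain rule,
\begin{equation}\label{eq:chain}
\cI(\V_{k+1};\bB_{k+1}\mid\bY)\ge h(\bC\mid\bY)-h(\bC\mid\V_{k+1},\bY)-\cI(\V_{k+1};\bC\mid\bB_{k+1},\bY).
\end{equation}
The last two terms are controlled by second moments. First,
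\begin{equation}\label{eq:d1}
h(\bC\mid\V_{k+1},\bY)\le h(\bB_k/\sqrt k+\bN)\le h(\bN)+\frac d2\log2.
\end{equation}
Next, the vector
\[
\bC-\frac{k+2}{(k+1)\sqrt k}\,\bB_{k+1}=\frac{k\V_{k+1}-\bB_k}{(k+1)\sqrt k}+\bN
\]
has second moment at most $d(k+2)/(k+1)$. Given $\V_{k+1}$ and $\bB_{k+1}$, only $\bN$ remains random in $\bC$. So
\begin{equation}\label{eq:d2}
\cI(\V_{k+1};\bC\mid\bB_{k+1},\bY)\le\frac d2\log\frac{k+2}{k+1}.
\end{equation}

For the first term of (\ref{eq:chain}), put $x=(k+4)/k\le5$. Let $\lambda_{k+1}=4/(k+4)$, and $\lambda_l=1/(k+4)$ for $l\le k$. We can write $\bC=\sum_{l\le k+1}\sqrt{\lambda_l}\,(\sqrt x\,\V_l+\bN_l')$, with fresh standard Gaussian vectors $\bN_l'$. Condition on $\bY_1$ as well, which can only reduce the entropy, and apply the entropy power inequality. Given $\bY_l$, the vector $\sqrt x\,\V_l+\bN_l'$ is an observation of $\U_l$ at signal-to-noise ratio $\frac32x$. Thus
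\[
h(\bC\mid\bY)-h(\bN)\ge\sum_l\lambda_l\big[f_l(\tfrac12+\tfrac32x)-f_l(\tfrac12)\big].
\]
As $\frac12+\frac32x\le8$, (F3) gives $f_l(\frac12+\frac32x)\ge f_l(8)-\frac d2\log\frac6{1+x}$. Put $\delta_l=f_l(8)-f_l(\frac12)-\frac d2\log6$. Since $1+x=2(k+2)/k$,
\begin{equation}\label{eq:d3}
h(\bC\mid\bY)\ge h(\bN)+\frac d2\log\frac{2(k+2)}k+\sum_l\lambda_l\delta_l.
\end{equation}
Substituting (\ref{eq:d1})--(\ref{eq:d3}) in (\ref{eq:chain}) gives
\[
\cI(\V_{k+1};\bB_{k+1}\mid\bY)\ge\frac d2\log\frac{k+1}k+\sum_l\lambda_l\delta_l.
\]
Sum this over $k$ in (\ref{eq:tele}), and average over all numberings of $H$. Each $\sum_l\lambda_l\delta_l$ averages to $\avg_{j\in H}\delta_j$, so
\[
\avg_{i\in H}F(\sM_{H,i}(\tfrac12))\ge\avg_{j\in H}\big[f_j(2)+(m-1)\big(f_j(\tfrac12)+\delta_j\big)\big]+\frac d2\log m.
\]
This is the stated inequality.\hfill$\blacksquare$

\end{document}
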